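\documentclass[11pt,leqno]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\def\r{\mathbb{R}}
\def\z{\mathbb{Z}}
\def\eps{\varepsilon}
\def\io{\int_\Omega}
\def\cA{\mathcal{A}}
\def\cE{\mathcal{E}}
\def\cG{\mathcal{G}}
\def\cL{\mathcal{L}}
\def\cR{\mathcal{R}}
\def\bv{\mathbf{v}}
\def\dist{\operatorname{dist}}
\def\inter{\operatorname{int}}

\title{Infinitely many solutions to indefinite critical cooperative systems in dimension four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Omega$ be a smooth bounded domain in $\r^4$, with first Dirichlet eigenvalue $\gamma_1$. We prove that the critical system
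\[
-\Delta u_i-\kappa_iu_i=\mu_iu_i^3+2\lambda u_j^2u_i,\qquad u_i\in D^{1,2}_0(\Omega),\quad\{i,j\}=\{1,2\},
\]
with $\kappa_i,\mu_i>0$, has infinitely many fully nontrivial solutions for every coupling $\lambda>0$ outside an explicit discrete set, provided it is indefinite and $(\kappa_1,\kappa_2)\ne(\gamma_1,\gamma_1)$. For the positive definite system the same is true, outside that set, when $2\lambda>\max\{\mu_1,\mu_2\}$. No symmetry is assumed, and the $\kappa_i$ may be eigenvalues. Systems with any number of equations are also treated.
\end{abstract}

\section{Introduction and statement of results}

This paper is devoted to the system
\begin{equation}\label{syst}
\begin{cases}
-\Delta u_1-\kappa_1u_1=\mu_1u_1^3+2\lambda u_2^2u_1,\\
-\Delta u_2-\kappa_2u_2=\mu_2u_2^3+2\lambda u_1^2u_2,\\
u_1,u_2\in D^{1,2}_0(\Omega),
\end{cases}
\end{equation}
in a smooth bounded domain $\Omega\subset\r^4$, with $\kappa_i,\mu_i,\lambda>0$. These are the equations of a binary Bose--Einstein condensate, in the dimension where the cubic nonlinearity is critical. A solution is \emph{fully nontrivial} if neither component vanishes identically. Let $\gamma_1$ be the first Dirichlet eigenvalue of $-\Delta$ in $\Omega$. The system is \emph{indefinite} if $\max\{\kappa_1,\kappa_2\}\ge\gamma_1$, and \emph{positive definite} otherwise.

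Chen and Zou \cite{cz} found positive solutions in the positive definite case, for small and for large $\lambda$. Clapp and Szulkin \cite[Theorem 1.2]{cs} allowed the system to be indefinite. They obtained one fully nontrivial solution when $\lambda$ is large and $\kappa_1,\kappa_2$ are not eigenvalues. Multiple solutions have been found in domains with symmetries or with small holes; see \cite{cf,pt}.

Three obstacles stand in the way of a general multiplicity result. The Palais--Smale condition fails at arbitrarily high levels. Minimax methods do not distinguish fully nontrivial solutions from those with a zero component. Finally, if $\mu_1\ne\mu_2$ and $2\lambda$ lies between them, there are no fully nontrivial solutions of the form $(sw,tw)$, even when $\kappa_1=\kappa_2$.

The first obstacle is already present for a single equation, the Brezis--Nirenberg problem \cite{bn}. The theorem of Devillanova and Solimini \cite{ds} gives infinitely many solutions only in dimensions $N\ge7$. For $N=4$ we refer to \cite{fj} for symmetric domains, to \cite{cw} for finitely many solutions, and to \cite{hlww} for existence at the eigenvalues. Infinite multiplicity in low dimensions is listed as Open Question 4 in \cite{lvww2}.

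Let
\[
\Sigma:=\{j(j+1)/2:j\ge1\}=\{1,3,6,10,\ldots\}.
\]
We prove the following.

\begin{theorem}\label{main}
Let $\kappa_1,\kappa_2>0$ with $(\kappa_1,\kappa_2)\neq(\gamma_1,\gamma_1)$, and let $\lambda>0$ satisfy $2\lambda/\mu_1\notin\Sigma$ and $2\lambda/\mu_2\notin\Sigma$. Then \eqref{syst} has a sequence of fully nontrivial solutions whose energies tend to infinity, in each of the following cases:
\begin{itemize}
\item[$(i)$] the system is indefinite;
\item[$(ii)$] the system is positive definite and $2\lambda>\max\{\mu_1,\mu_2\}$.
\end{itemize}
If $\kappa_1,\kappa_2>\gamma_1$, it suffices that one of the numbers $2\lambda/\mu_1$, $2\lambda/\mu_2$ is not in $\Sigma$.
\end{theorem}

Thus, for $\kappa_1,\kappa_2>\gamma_1$, every $\lambda<\frac12\max\{\mu_1,\mu_2\}$ is allowed, and every $\lambda>0$ is allowed when $\mu_1/\mu_2$ is irrational. Our second result concerns the system
\begin{equation}\label{systl}
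-\Delta u_i-\kappa_iu_i=\sum_{j=1}^\ell\beta_{ij}u_j^2u_i,\qquad u_i\in D^{1,2}_0(\Omega),\quad i=1,\ldots,\ell,
\end{equation}
where $\beta_{ii}=\mu_i>0$ and $\beta_{ij}=\beta_{ji}\ge0$.

\begin{theorem}\label{many}
Let $\ell\ge1$. Assume that $\kappa_i>\gamma_1$ for all $i$ and that $\beta_{ij}/\mu_j\notin\Sigma$ for all $i<j$. Then \eqref{systl} has a sequence of solutions, with all components nonzero, whose energies tend to infinity.
\end{theorem}

Theorem \ref{main} leaves open the exceptional couplings, the case $\kappa_1=\kappa_2=\gamma_1$, and the positive definite system with weak coupling.

The solutions are built one component at a time. The new component consists of $k$ positive bubbles, of size exponentially small in $k$, on a small negative background. The bubbles act on the background as a cloud of repulsive point scatterers. Their sizes adjust so that the cloud raises a negative first eigenvalue to zero, and their positions maximize the energy.

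The closest earlier constructions are those of Iacopetti and Vaira \cite{iv} and of Li, Vaira, Wei and Wu \cite{lvww1}. They place a fixed number of bubbles on a small eigenfunction of one equation, while $\kappa$ tends to an eigenvalue. Here all coefficients are fixed and the number of bubbles is the large parameter, an idea of Wei and Yan \cite{wy}, who used it in a symmetric setting. Replacing many small scatterers by a potential is familiar from homogenization \cite{cm}. To keep the bubbles apart we adapt Lieb's argument for Coulomb gases; see \cite{rs}.

Section \ref{sec:prelim} sets up the induction on the number of equations. The inductive step is carried out in Sections \ref{sec:reduction} and \ref{sec:reduced}, and the theorems are derived in Section \ref{sec:proofs}. Section \ref{sec:sync} recovers most of the exceptional couplings when $\kappa_1=\kappa_2>\gamma_1$.

\section{Preliminaries}\label{sec:prelim}

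We write $H:=D^{1,2}_0(\Omega)$, $\|\cdot\|$ for its norm, $|\cdot|_p$ for the norm of $L^p(\Omega)$, and $\varphi_1>0,\varphi_2,\ldots$ for the Dirichlet eigenfunctions. For a bounded function $W$, let $\gamma(W)$ be the first Dirichlet eigenvalue of $-\Delta+W$. The energy of the system formed by the first $n$ components of \eqref{systl} is
\[
J_n(w):=\frac12\sum_{i\le n}\io(|\nabla w_i|^2-\kappa_iw_i^2)-\frac14\sum_{i,j\le n}\beta_{ij}\io w_i^2w_j^2,\qquad w\in H^n.
\]
The system \eqref{syst} corresponds to $n=2$ and $\beta_{12}=2\lambda$.

The function $U(\xi):=2\sqrt2\,(1+|\xi|^2)^{-1}$ solves $-\Delta U=U^3$ in $\r^4$, and $\int U^4=32\pi^2/3$. For $t>0$ and $x\in\r^4$ we set
\[
U_{t,x}(\xi):=\eps^{-1}U\big((\xi-x)/\eps\big),\qquad\eps:=t/(8\sqrt2\,\pi^2),
\]
so that $\int_{\r^4}U_{t,x}^3=t$. By stereographic projection, the equation $-\Delta\psi=\nu U^2\psi$ has a nonzero solution in $D^{1,2}(\r^4)$ exactly when $\nu\in\Sigma$. For $\nu=3$ the solutions are spanned by the five derivatives of $U$ with respect to dilation and translation \cite{be}.

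\begin{definition}\label{def}
A \emph{reduction} of $J_n$ consists of a compact set $A\subset\r^d$, a continuous map $A\ni a\mapsto(y_a,w_a)\in\r^{d'}\times H^n$, and a map
\[
\Xi(a,y,w)=\Xi_0(a,y)+\io\Xi_1(a,y,\xi)\,w(\xi)\,d\xi\in\r^{d+d'},
\]
with $\Xi_0,\Xi_1$ smooth for $(a,y)$ near the points $(a,y_a)$ and $\xi\in\overline\Omega$. We set $\cL(a,y,w):=J_n(w)+\frac12|\Xi(a,y,w)|^2$ and require, for each $a\in A$:
\begin{itemize}
\item[(R1)] $(y_a,w_a)$ is a critical point of $\cL(a,\cdot,\cdot)$ with invertible Hessian;
\item[(R2)] the matrix $\partial_{(a,y)}\Xi(a,y_a,w_a)$ is invertible;
\item[(R3)] no component of $w_a$ is zero.
\end{itemize}
The \emph{reduced function} is $f(a):=\cL(a,y_a,w_a)$.
\end{definition}

For $n=0$ we use the trivial reduction, with $d=d'=0$, $A=\inter A=\r^0$ and $f=0$.

\begin{lemma}\label{natural}
The function $f$ is smooth in $\inter A$. If $a\in\inter A$ and $\nabla f(a)=0$, then $w_a$ is a critical point of $J_n$ and $J_n(w_a)=f(a)$.
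\end{lemma}

\begin{proof}
By (R1) and the implicit function theorem, $f$ is smooth and $\nabla f(a)=\partial_a\cL(a,y_a,w_a)$. If this vanishes, then $\Xi\cdot\partial_{(a,y)}\Xi=0$. Hence $\Xi=0$ by (R2), and (R1) gives $J_n'(w_a)=0$.
\end{proof}

Each $w_a$ solves the system with a smooth forcing term, and the set $\{w_a:a\in A\}$ is compact in $H^n$. By the Brezis--Kato argument \cite{bk} and Schauder estimates, $a\mapsto w_a$ is continuous into $C^2(\overline\Omega)^n$. The inductive step is the following.

\begin{proposition}\label{step}
Let a reduction of $J_n$ be given. Set $\mu:=\mu_{n+1}$, $\kappa:=\kappa_{n+1}$ and
\[
V_a:=\kappa+\sum_{l\le n}\beta_{l,n+1}w_{a,l}^2 .
\]
Assume that $\kappa>0$, that $\beta_{l,n+1}/\mu\notin\Sigma$ for $l\le n$, and that $\gamma(-V_a)<0$ for all $a\in A$. Then there are $c,C>0$ such that, for every large $k$, the functional $J_{n+1}$ has a reduction with parameter set $D_k\subset A\times\Omega^k$ and reduced function
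\[
f(a)+\frac{8\pi^2}{3\mu}k+g_k(a,x),
\]
with the following properties.
\begin{itemize}
\item[$(i)$] $-e^{-ck}\le g_k<0$ in $D_k$, and $|\nabla_ag_k|\le k^C|g_k|$ in $\inter D_k$.
\item[$(ii)$] For each $a\in A$ there is $x$ with $(a,x)\in D_k$.
\item[$(iii)$] If $a\in\inter A$ and $(a,x)\in\partial D_k$, then there is $x'$ with $(a,x')\in D_k$ and
\[
|g_k(a,x')|\le(1-ck^{-1/2})\,|g_k(a,x)|.
\]
\end{itemize}
\end{proposition}

\section{The reduction}\label{sec:reduction}

In this section and the next we assume the hypotheses of Proposition \ref{step}. Multiplying all components by $\sqrt\mu$, we may suppose that $\mu=1$. We write $\nu_l:=\beta_{l,n+1}$, $V:=V_a$, $\overline V:=\max_{a}|V_a|_\infty$ and $b:=1/(8\pi^2)$. All estimates are uniform in $a\in A$.

Let $e=(e_1,\ldots,e_M)$ be a large multiple of $(\varphi_1,\ldots,\varphi_M)$. Set $Tu:=\io ue\in\r^M$, so that $T^*s=s\cdot e$. If $M$ and the multiple are large enough, then
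\[
L:=-\Delta-V+T^*T
\]
is coercive on $H$, uniformly in $a$. Define $\bv:=L^{-1}e$ componentwise.

Let $h_0\in H$ solve $-\Delta h_0=1$. We fix $K:=\{\xi\in\Omega:\dist(\xi,\partial\Omega)\ge\delta_0\}$, with $\delta_0$ so small that $\partial K$ is smooth and
\begin{equation}\label{K}
\overline V^{3/2}h_0\le\tfrac12\kappa^{1/2}\ \text{ in }\Omega\smallsetminus\inter K,\qquad\gamma(\overline V1_K-V)>0.
\end{equation}
The second condition holds when $|\Omega\smallsetminus K|$ is small, by the Hölder and Sobolev inequalities. Fix a compact neighborhood $K'\subset\Omega$ of $K$, and a smooth function $0\le\eta\le1$, supported in $K'$, with $\eta=1$ near $K$.

Let $\Gamma(\xi):=(4\pi^2|\xi|^2)^{-1}$. For $\xi'\in K'$, the Green function of $L$ has the form
\begin{equation}\label{green}
G(\xi,\xi')=\Gamma(\xi-\xi')+bV(\xi')\log\frac1{|\xi-\xi'|}+R(\xi,\xi').
\end{equation}
Here $LR(\cdot,\xi')=O(|\cdot-\xi'|^{-1})$, so $R(\cdot,\xi')$ is bounded in $W^{2,3}(\Omega)\subset C^{1/2}(\overline\Omega)$. As $G$ is symmetric, $R$ is also of class $C^{1/2}$ in both variables on $K'\times K'$.

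A number $\delta\in(0,1)$ will be fixed in \eqref{delta}. The centers of the bubbles range over
\[
X_k:=\{x\in K^k:|x_i-x_j|\ge d_k\text{ for }i\ne j\},\qquad d_k:=\delta k^{-1/4}.
\]
Given any constant $C_1$, we call $(s,t)\in\r^M\times(0,\infty)^k$ \emph{admissible} if $\tau:=\frac1k\sum_jt_j$ satisfies
\[
e^{-C_1k}\le\tau\le e^{-k/C_1},\qquad t_j\ge\tau/C_1,\qquad|s|\le C_1k\tau .
\]
We write $O^*(\tau^p)$ for a quantity bounded by $Ck^C\tau^p$, with $C$ independent of $k$. Powers of $1/d_k$ and of $|\log\tau|$ are $O^*(1)$, and $O^*(\tau^p)\to0$ if $p>0$.

Let $U_j:=U_{t_j,x_j}$, with scale $\eps_j$, and let $V_j:=V(x_j)$. Let $\psi_j^0,\ldots,\psi_j^4$ be the derivatives $\eps_j\partial_{\eps_j}U_j$ and $\eps_j\partial_{x_j}U_j$. Then $|\psi_j^q|\le CU_j$. We set
\[
\Xi_j^q(u):=\io U_j^2\psi_j^q\,(u-U_j)
\]
and
\begin{equation}\label{newL}
\widehat\cL:=J_{n+1}(w,u)+\tfrac12|\Xi(a,y,w)|^2+\tfrac12|s+Tu|^2+\tfrac12\sum_{j,q}\Xi_j^q(u)^2 .
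\end{equation}
Equivalently,
\begin{equation}\label{newL2}
\begin{split}
\widehat\cL={}&\cL(a,y,w)+\tfrac12\langle Lu,u\rangle+s\cdot Tu+\tfrac12|s|^2-\tfrac14\io u^4\\
&-\tfrac12\sum_l\nu_l\io(w_l^2-w_{a,l}^2)u^2+\tfrac12\sum_{j,q}\Xi_j^q(u)^2 .
\end{split}
\end{equation}
In this section $a\in A$, $x\in X_k$ and an admissible $(s,t)$ are parameters, and the unknown is $(y,w,u)$.

A bubble in the new component modifies the old ones near its center. Since $\nu_l\notin\Sigma$, there is a unique $\chi_l\in D^{1,2}(\r^4)$ with
\[
-\Delta\chi_l=\nu_lU^2(1+\chi_l).
\]
It is bounded. Convolution with $\Gamma$ then gives
\[
|\chi_l|+(1+|\xi|)|\nabla\chi_l|\le C(1+|\xi|)^{-2}\log(2+|\xi|).
\]
With $\chi_{l,j}:=\chi_l((\cdot-x_j)/\eps_j)$, our approximate solution is $(y_a,\hat w,\hat u)$, where
\begin{gather*}
\hat w:=w_a+\zeta,\qquad\zeta_l:=\eta\sum_jw_{a,l}(x_j)\chi_{l,j},\\
\hat u:=L^{-1}p-s\cdot\bv,\qquad p:=\sum_jp_j,\qquad p_j:=\eta U_j^3 .
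\end{gather*}

\begin{lemma}\label{approx}
At $(y_a,\hat w,\hat u)$ the gradient of $\widehat\cL$ is $O^*(\tau^2)$, and
\[
\widehat\cL=f(a)+\frac{8\pi^2}3k+F_0+O^*(\tau^{5/2}).
\]
Here
\begin{align*}
F_0:={}&\tfrac12\big(|s|^2-s\cdot T(s\cdot\bv)\big)+\sum_jt_j\,s\cdot\bv(x_j)-\tfrac12\sum_{i\ne j}t_it_jG(x_i,x_j)\\
&+\tfrac12\sum_jt_j^2\big(bV_j\log t_j+E(a,x_j)\big),
\end{align*}
and $E$ is a bounded function on $A\times K$ that does not depend on $k$.
\end{lemma}

\begin{proof}
Let $B_j:=B(x_j,d_k/3)$. Outside $B_j$ we have $U_j=O^*(\tau)$ and $\chi_{l,j}=O^*(\tau^2)$ pointwise. Moreover,
\[
|U_j|_2+|U_j^2|_{4/3}=O^*(\tau),\qquad\big||\cdot-x_j|\,U_j^2\big|_{4/3}+|\chi_{l,j}|_2=O^*(\tau^2).
\]
In particular $|\zeta|_2=O^*(\tau^2)$, while $|\zeta|_\infty=O^*(1)$. By \eqref{green}, $\hat u=\sum_jU_j+O^*(\tau)$ pointwise in $\Omega$. Hence
\begin{equation}\label{point}
\begin{aligned}
\hat u^3-p&=O^*(\tau)\sum_jU_j^2+O^*(\tau^3),\\
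\hat u^2-\sum_jU_j^2&=O^*(\tau)\sum_jU_j+O^*(\tau^2),
\end{aligned}
\end{equation}
and $\io U_j^3|\hat u-U_j|=O^*(\tau^2)$. Thus $\Xi_j^q(\hat u)=O^*(\tau^2)$.

\emph{The gradient.} By \eqref{newL2}, the derivative in $u$ is
\[
p-\hat u^3-\sum_l\nu_l(\hat w_l^2-w_{a,l}^2)\hat u+\sum_{j,q}\Xi_j^q(\hat u)U_j^2\psi_j^q .
\]
Each of these three parts is $O^*(\tau^2)$ in $L^{4/3}$, hence in $H^{-1}$. By (R1), the derivative in $y$ is $O^*(|\zeta|_1)$, and the derivative in $w_l$ is $-\Delta\zeta_l-\nu_l\hat w_l\hat u^2$ plus a term of size $O^*(|\zeta|_2)$ in $L^2$. Up to $O^*(\tau^2)$ in $L^{4/3}$, both $-\Delta\zeta_l$ and $\nu_l\hat w_l\hat u^2$ equal
\[
\nu_l\sum_jw_{a,l}(x_j)(1+\chi_{l,j})U_j^2 .
\]
This proves the first assertion.

\emph{The terms containing $\zeta$.} By (R1), $\cL(a,y_a,\hat w)=f(a)+\frac12\|\zeta\|^2+O^*(\tau^3)$. Rescaling around each $x_j$, we get
\begin{multline*}
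\tfrac12\|\zeta\|^2-\tfrac12\sum_l\nu_l\io(\hat w_l^2-w_{a,l}^2)\hat u^2\\
=\tfrac12\sum_{j,l}\eps_j^2w_{a,l}(x_j)^2\int_{\r^4}\big(|\nabla\chi_l|^2-\nu_l(2\chi_l+\chi_l^2)U^2\big)+O^*(\tau^3).
\end{multline*}
This contributes to $E$.

\emph{The remaining terms.} Let $S_0:=\int U^4$. Writing $\hat u=U_j+O^*(\tau)$ in $B_j$, we obtain
\[
\tfrac14\io\hat u^4=\io p\hat u-\tfrac34kS_0+O^*(\tau^4).
\]
Since $L\hat u=p-T^*s$, it follows that
\begin{multline*}
\tfrac12\langle L\hat u,\hat u\rangle+s\cdot T\hat u-\tfrac14\io\hat u^4\\
=\tfrac34kS_0-\tfrac12\io pL^{-1}p+\io p\,s\cdot\bv-\tfrac12s\cdot T(s\cdot\bv)+O^*(\tau^4).
\end{multline*}
By \eqref{green} and the Hölder continuity of $R$, up to $O^*(\tau^{5/2})$ we have
\begin{gather*}
\io p_j\,s\cdot\bv=t_j\,s\cdot\bv(x_j),\qquad\io p_iL^{-1}p_j=t_it_jG(x_i,x_j)\quad(i\neq j),\\
\io p_jL^{-1}p_j=S_0+t_j^2\big(-bV_j\log t_j+c_0V_j+R(x_j,x_j)\big),
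\end{gather*}
where $c_0$ is a universal constant. Adding these expressions gives the expansion.
\end{proof}

\begin{lemma}\label{linear}
For large $k$, the Hessian of $\widehat\cL$ at $(y_a,\hat w,\hat u)$ has an inverse of norm $O^*(1)$.
\end{lemma}

\begin{proof}
Let $\cA_0$ be the direct sum of $L$ and the Hessian in (R1). It is uniformly invertible. Moreover $\cA_0=\mathcal D+\mathcal C$, where $\mathcal D$ is $-\Delta$ on the functions and the identity on $\r^{d'}$, and $\mathcal C$ is bounded on $\r^{d'}\times L^2(\Omega)^{n+1}$.

Let $P_j$ multiply the $n+1$ functions by $U_j$ and extend them by zero, so that its values lie in $L^2(\r^4)^{n+1}$. Set
\[
\Pi_j:=\sum_q(U_j\psi_j^q)\otimes(U_j\psi_j^q),\qquad Q_j:=\operatorname{diag}(\nu_1,\ldots,\nu_n,3-\Pi_j).
\]
By \eqref{point} and the bounds $|\hat u|_2=O^*(\tau)$ and $|\zeta|_2=O^*(\tau^2)$, the Hessian equals $\cA_0-P^*QP+O^*(\tau)$. Here $P=(P_j)_j$ and $Q=\bigoplus_jQ_j$. Since
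\[
(\cA_0-P^*QP)^{-1}=\cA_0^{-1}+\cA_0^{-1}P^*\,(1-QP\cA_0^{-1}P^*)^{-1}\,QP\cA_0^{-1},
\]
it suffices to invert $1-QP\cA_0^{-1}P^*$ with a uniform bound.

We have $\cA_0^{-1}=\mathcal D^{-1}-\cA_0^{-1}\mathcal C\mathcal D^{-1}$. As $(-\Delta)^{-1}$ maps $L^2$ into $L^6$, the operator $P_j\mathcal D^{-1}$ and its adjoint have norm at most $C|U_j|_3=O^*(\tau^{1/3})$ between the $L^2$ spaces. Next, $\|U_j\|_{L^4(\r^4\smallsetminus B_j)}=O^*(\tau)$. On $B_i\times B_j$, the Green function of $-\Delta$ differs from $\delta_{ij}\Gamma$ by $O^*(1)$. Therefore
\[
P_i\cA_0^{-1}P_j^*=\delta_{ij}\mathcal K_j+O^*(\tau^{1/3}),\qquad\mathcal K_j\phi:=U_j\,\Gamma*(U_j\phi).
\]
After translation and dilation, $\mathcal K_j$ and $\Pi_j$ do not depend on any parameter. The operator $\mathcal K_j$ is compact and self-adjoint, with eigenvalues $1/\nu$, $\nu\in\Sigma$. The operator $\Pi_j$ is positive definite on the eigenspace for $1/3$ and vanishes on its orthogonal complement. Hence $1-Q_j\mathcal K_j$ is invertible, and a Neumann series completes the proof.
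\end{proof}

\begin{proposition}\label{LS}
For large $k$, the functional $\widehat\cL$ has a unique critical point $(y,w,u)$ within distance $\tau$ of $(y_a,\hat w,\hat u)$. It lies at distance $O^*(\tau^2)$, is nondegenerate, is continuous in the parameters, and is smooth in $(s,t)$. At this point:
\begin{itemize}
\item[$(i)$] the derivative of $\big(\Xi,\,s+Tu,\,(\Xi_j^q)\big)$ with respect to $(a,y,s,t,x)$ is invertible;
\item[$(ii)$] $\widehat\cL=f(a)+\frac{8\pi^2}3k+F$ with $F=F_0+\cR$. The remainder $\cR$ and its first and second derivatives in the variables $s/\tau$ and $\log t_j$, with $\tau$ frozen, are $O^*(\tau^{9/4})$.
\end{itemize}
\end{proposition}

\begin{proof}
The third derivatives of $\widehat\cL$ are $O^*(1)$ near the approximate solution. So the first assertions follow from Lemmas \ref{approx} and \ref{linear}, by the contraction principle and the implicit function theorem. The critical value differs from the value in Lemma \ref{approx} by $O^*(\tau^4)$. Thus $\cR=O^*(\tau^{5/2})$.

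The matrix in $(i)$ is block diagonal. The block of $\Xi$ is invertible by (R2), and that of $s+Tu$ is the identity. In the variables $(\eps_j,x_j)$, the block of $\Xi_j$ multiplied by $\eps_j$ is
\[
-\Big(\io U_j^2\psi_j^q\psi_j^{q'}\Big)_{q,q'}+O\Big(\io U_j^3|u-U_j|\Big),
\]
which is a small perturbation of a fixed invertible matrix.

The functional \eqref{newL} depends on $(s,t)$ only through its last two terms. Its derivatives of any fixed order in $s/\tau$, $\log t_j$ and $(y,w,u)$ are therefore $O^*(1)$. By implicit differentiation and Lemma \ref{linear}, the same holds for the derivatives of $F$, and clearly it holds for those of $F_0$.

A unit ball in the variables $s/\tau,\log t_j$ consists of parameters that are admissible for a larger $C_1$. On its diameters we apply the interpolation inequality
\[
|\phi^{(i)}(0)|\le C\big(|\phi|_\infty+|\phi|_\infty^{1-i/20}\,|\phi^{(20)}|_\infty^{i/20}\big),\qquad i=1,2,
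\]
which is valid for smooth $\phi$ on $[-1,1]$. Since $\frac52\cdot\frac9{10}=\frac94$, this gives $(ii)$.
\end{proof}

\section{The reduced problem}\label{sec:reduced}

We now eliminate $(s,t)$ and study the dependence of the energy on $x$. The sizes of the bubbles are governed by a linear eigenvalue problem, which we describe first.

For a bounded probability density $\rho$ supported in $K'$, the function
\[
(0,\infty)\ni\Lambda\mapsto\gamma\Big(\frac\rho{b\Lambda V}-V\Big)
\]
is continuous and strictly decreasing. Testing with the first eigenfunction of $-\Delta-V$ and using $\gamma(-V)<0$, we see that it is negative for $\Lambda\ge\Lambda_+$, where $\Lambda_+$ is independent of $a$ and $\rho$. Let $\Lambda(a,\rho)$ be its zero, and set $\Lambda(a,\rho):=0$ if there is none. By \eqref{K},
\begin{equation}\label{Lminus}
\Lambda(a,1_K/|K|)>3\Lambda_-,\qquad\Lambda_-:=(3b\overline V^2|\Omega|)^{-1}.
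\end{equation}
Set $C_0:=1+\overline V^{3/2}+\max_a|\Delta\sqrt{V_a}|_\infty$. None of these constants depends on $\delta$, which we now fix so that
\begin{equation}\label{delta}
\delta^4<|K|,\qquad\delta^{-2}\ge1+\Lambda_+\overline V^{1/2}(1+C_0).
\end{equation}

For $x\in X_k$ and $\theta\in\r^k$ define
\[
\rho_x^\theta:=\frac{32}{\pi^2\delta^4}\sum_j\theta_j1_{B(x_j,d_k/2)},\qquad\rho_x:=\rho_x^{(1,\ldots,1)}.
\]
For large $k$, $\rho_x$ belongs to the weak$^*$ compact set $\mathcal P$ of probability densities supported in $K'$ and bounded by $32/(\pi^2\delta^4)$. The parameter set of the new reduction is
\[
D_k:=\{(a,x)\in A\times X_k:\Lambda(a,\rho_x)\ge\Lambda_-\}.
\]

If $\Lambda=\Lambda(a,\rho)>0$, let $v\in H$ be the positive solution of
\begin{equation}\label{v}
-\Delta v-Vv=-\rho\Theta,\qquad\Theta:=\frac v{b\Lambda V},\qquad\io\rho\Theta=1.
\end{equation}
First eigenvalues are simple and depend continuously on the potential in the weak$^*$ topology. Hence the set $\{(a,\rho)\in A\times\mathcal P:\Lambda(a,\rho)\ge\Lambda_-/2\}$ is compact, and on it the map $(a,\rho)\mapsto(\Lambda,v)\in\r\times C^1(\overline\Omega)$ is continuous. In particular $D_k$ is compact, and $c\le\Theta\le C$ on $K'$.

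The points $x_j$ are $d_k$-separated, so sums over them can be compared with integrals. Let $\sum'$ denote summation over the indices $j$ with $|\xi-x_j|\ge d_k/2$, which omits at most one index. Then
\begin{equation}\label{sums}
\frac1k{\sum_{|\xi-x_j|\le r}}'\,|\xi-x_j|^{-2}\le Cr^2,\qquad\frac1k{\sum}'\,|\xi-x_j|^{-4}\le C\log k .
\end{equation}
We have $-C\le G(\xi,\xi')\le C|\xi-\xi'|^{-2}$, and $G$ is continuous off the diagonal. Treating the regions $|\xi-x_j|\le r$ and $|\xi-x_j|>r$ separately, we get
\begin{equation}\label{quad}
\frac1k{\sum}'\,\theta_jG(\xi,x_j)=\io G(\xi,\cdot)\,\rho_x^\theta+o(1)\qquad\text{as }k\to\infty,
\end{equation}
uniformly for $\xi\in\overline\Omega$, $x\in X_k$ and bounded $\theta_j$.

We use the unknowns $z=(\sigma,\theta,\Lambda)\in\r^M\times\r^k\times\r$, with the maximum norm, and set
\[
s=ke^{-k\Lambda}\sigma,\qquad t=e^{-k\Lambda}\theta,\qquad h_z:=\sigma\cdot\bv-\frac1k\sum_j\theta_jG(\cdot,x_j).
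\]
Let $h_z^{[j]}$ be the function $h_z$ with the $j$-th term of the sum omitted. Define
\[
\cE(z):=\Big(\sigma-Th_z,\ \big(h_z^{[j]}(x_j)-b\Lambda V_j\theta_j\big)_j,\ \frac1k\sum_j\theta_j-1\Big).
\]
Since $TG(\cdot,x_j)=\bv(x_j)$, differentiation of $F_0$ gives
\begin{equation}\label{eqs}
\Big(\frac{e^{k\Lambda}}k\nabla_{(s,t)}F,\ \frac1k\sum_j\theta_j-1\Big)=\cE(z)+\frac1k\Big(0,\big(\theta_j\omega_j(\theta_j)\big)_j,0\Big)+O^*(\tau^{1/4}),
\end{equation}
where $\omega_j(\theta):=bV_j(\log\theta+\frac12)+E(a,x_j)$. By Proposition \ref{LS}, the error estimate holds in $C^1$ as long as $\sigma$ is bounded and $\theta_j,\Lambda$ lie in a compact subset of $(0,\infty)$.

For $(a,x)\in D_k$, take $\rho=\rho_x$ in \eqref{v} and set
\[
z_0:=\big(Tv,\ (\Theta(x_j))_j,\ \Lambda(a,\rho_x)\big).
\]
Equation \eqref{v} says that $v=Tv\cdot\bv-L^{-1}(\rho_x\Theta)$. So \eqref{quad} gives $\cE(z_0)=o(1)$.

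\begin{lemma}\label{inv}
For large $k$, the derivative $\cE'(z_0)$ has an inverse that is bounded uniformly for $(a,x)\in D_k$. The same is true if one point $x_i$ is deleted, together with its unknown and its equation.
\end{lemma}

\begin{proof}
The proof is the same in both cases. Suppose that, along a sequence $k\to\infty$, there are vectors $\dot z=(\dot\sigma,\dot\theta,\dot\Lambda)$ of norm one with $\cE'(z_0)\dot z\to0$. Passing to a subsequence, we may assume that $a,\dot\sigma,\dot\Lambda$ converge and that $\rho_x\rightharpoonup\rho$ and $\rho_x^{\dot\theta}\rightharpoonup\dot\rho$ weak$^*$. We keep the same letters for the limits.

Let $\dot h:=\dot\sigma\cdot\bv-L^{-1}\dot\rho$. By \eqref{quad}, the equations give $\dot\sigma=T\dot h$, $\io\dot\rho=0$ and, uniformly in $j$,
\begin{equation}\label{thetadot}
\dot\theta_j=\frac{\dot h(x_j)}{b\Lambda V(x_j)}-\frac{\dot\Lambda}\Lambda\Theta(x_j)+o(1).
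\end{equation}
Hence $-\Delta\dot h-V\dot h=-\dot\rho$, that is,
\[
\Big(-\Delta-V+\frac\rho{b\Lambda V}\Big)\dot h=\frac{\dot\Lambda}\Lambda\,\rho\Theta .
\]
Testing with $v$ gives $\dot\Lambda=0$. Thus $\dot h$ is a multiple of $v$, and $\io\dot\rho=0$ forces $\dot h=0$. Then $\dot\sigma=0$, and $\dot\theta\to0$ by \eqref{thetadot}. This is a contradiction.
\end{proof}

The second derivative of $\cE$ is bounded in the maximum norm. By Lemma \ref{inv} and the contraction principle, there is $r_0>0$ such that, for large $k$, the expression \eqref{eqs} has a unique zero $z$ with $|z-z_0|\le r_0$. Moreover $z=z_0+o(1)$, the Jacobian at $z$ is invertible, and $z$ is continuous in $(a,x)\in D_k$. The corresponding $(s,t)$ is an admissible, nondegenerate critical point of $F$. We define $g_k(a,x)$ to be its critical value.

The definition of $F_0$ gives the identity
\[
s\cdot\nabla_sF_0+t\cdot\nabla_tF_0=2F_0+\frac b2\sum_jV_jt_j^2 .
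\]
At the critical point the left side is $O^*(\tau^{9/4})$. Therefore
\begin{equation}\label{g}
g_k(a,x)=-\frac b4\,e^{-2k\Lambda}\sum_jV_j\theta_j^2\;\big(1+O^*(\tau^{1/4})\big).
\end{equation}

Next we move one bubble. Fix $i$ and set
\[
h:=h_z^{[i]},\qquad m:=\max_{\overline\Omega}\,h/\sqrt V .
\]
The maximum exists because $h\to-\infty$ at the poles $x_j$, $j\neq i$. By \eqref{quad}, $h\le v+o(1)$ in $\Omega$, and $h=v+o(1)$ at distance at least $d_k/2$ from the poles. Thus $m=\max v/\sqrt V+o(1)\ge c$.

\begin{lemma}\label{lieb}
Let $k$ be large. If $\xi\in\overline\Omega\smallsetminus\inter K$, or if $|\xi-x_j|\le d_k$ for some $j\ne i$, then
\[
h(\xi)/\sqrt{V(\xi)}\le(1-ck^{-1/2})\,m .
\]
\end{lemma}

\begin{proof}
Since $-\Delta v\le\overline V|v|_\infty$, we have $v\le\overline V|v|_\infty h_0$. By \eqref{K}, it follows that $v/\sqrt V\le\frac12\max v/\sqrt V$ outside $\inter K$. This settles the first case. The second case is also clear if $v(x_j)/\sqrt{V_j}<\frac23\max v/\sqrt V$. Otherwise,
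\begin{equation}\label{thetalow}
\theta_j=\Theta(x_j)+o(1)\ge\frac m{2b\Lambda_+\overline V^{1/2}}.
\end{equation}

Let $\phi:=m\sqrt V-h\ge0$. The equation $\sigma-Th_z=o(1)$ gives
\[
-\Delta h=Vh-\frac1k\sum_{l\ne i}\theta_l\delta_{x_l}+o(1).
\]
As $h\le m\sqrt V$, we obtain $-\Delta\phi\ge\frac1k\theta_j\delta_{x_j}-C_0m$. We apply the maximum principle in $B(x_j,r)$ with $r:=k^{-1/4}$. For $|\xi-x_j|\le\delta r$ it yields
\[
\phi(\xi)\ge\frac{\theta_j}{4\pi^2k}\,\frac{\delta^{-2}-1}{r^2}-\frac{C_0m}8r^2\ge mk^{-1/2},
\]
by \eqref{thetalow} and \eqref{delta}. The lemma follows.
\end{proof}

\begin{lemma}\label{move}
Let $k$ be large and $(a,x)\in D_k$, with $\Lambda(a,\rho_x)\ge2\Lambda_-$. Suppose that $x_i\in\partial K$, or that $|x_i-x_j|=d_k$ for some $j\ne i$. Let $x'$ be obtained from $x$ by replacing $x_i$ with a maximum point $x_i'$ of $h/\sqrt V$. Then $(a,x')\in D_k$ and
\[
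|g_k(a,x')|\le(1-ck^{-1/2})\,|g_k(a,x)|.
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lieb}, $x'\in X_k$. Since $|\rho_x-\rho_{x'}|_1\le2/k$, the solutions of \eqref{v} for $\rho_x$ and $\rho_{x'}$ differ by $o(1)$. In particular $(a,x')\in D_k$. Let $z'=(\sigma',\theta',\Lambda')$ be the zero of \eqref{eqs} for $x'$, and let $h':=h_{z'}^{[i]}$. Set $\epsilon:=k^{-1}\log k$.

\emph{Step 1: the two solutions are close.} Let $\dot z$ be $z'-z$ with the $i$-th weight deleted. For $j\ne i$ set
\[
r_j:=\frac1k\big(\theta_i'G(x_j,x_i')-\theta_iG(x_j,x_i)\big).
\]
Subtract the equations for $z$ from those for $z'$, and write $\Lambda'\theta_j'-\Lambda\theta_j=\Lambda\dot\theta_j+\dot\Lambda\theta_j'$. This gives
\[
\mathcal M\dot z=(0,r,0)+O(1/k),
\]
where $\mathcal M$ differs by $o(1)$ from the second operator in Lemma \ref{inv}. By \eqref{sums} and the Cauchy--Schwarz inequality,
\[
\frac1k\sum_{l\ne i}|r_l|=O(1/k),\qquad\frac1k\sum_{l\ne i,j}|G(\xi,x_l)|\,|r_l|=O(\epsilon)\quad\text{for }\xi=x_j .
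\]
The second estimate also holds at $\xi=x_i$ and $\xi=x_i'$, with the sum taken over all $l\ne i$. Hence $\mathcal M$ maps the vector $\big(\dot\sigma,(\dot\theta_j+r_j/(b\Lambda V_j))_j,\dot\Lambda\big)$ to $O(\epsilon)$, and so this vector is $O(\epsilon)$. We conclude that
\begin{equation}\label{close}
|\Lambda'-\Lambda|+\frac1k\sum_{j\ne i}|\theta_j'-\theta_j|+|(h'-h)(x_i)|+|(h'-h)(x_i')|=O(\epsilon).
\end{equation}

\emph{Step 2: comparison of $\Lambda$ and $\Lambda'$.} Multiply the first $M$ equations for $z$ by $\sigma'$, multiply the equation with index $j\neq i$ by $\theta_j'/k$, and add. Do the same with $z$ and $z'$ interchanged, and subtract. Since $G$ and $L$ are symmetric, all terms in $\bv$ and $G$ that involve neither $x_i$ nor $x_i'$ cancel. By \eqref{close}, the terms with $\omega_j$ contribute
\[
k^{-2}\sum_{j\ne i}\theta_j\theta_j'\big(\omega_j(\theta_j')-\omega_j(\theta_j)\big)=O(\epsilon/k).
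\]
After multiplication by $k$ we are left with
\[
(\Lambda'-\Lambda)\,b\sum_{j\ne i}V_j\theta_j\theta_j'=\theta_i'h(x_i')-\theta_ih'(x_i)+O(\epsilon).
\]
The equations with index $i$, together with \eqref{close}, give
\[
\theta_i=\frac{h(x_i)}{b\Lambda V(x_i)}+O(\epsilon),\qquad\theta_i'=\frac{h(x_i')}{b\Lambda V(x_i')}+O(\epsilon).
\]
In particular $h(x_i)>0$. By \eqref{close} and Lemma \ref{lieb},
\[
(\Lambda'-\Lambda)\,b\sum_{j\ne i}V_j\theta_j\theta_j'=\frac1{b\Lambda}\Big(m^2-\frac{h(x_i)^2}{V(x_i)}\Big)+O(\epsilon)\ge ck^{-1/2}.
\]
So $k(\Lambda'-\Lambda)\ge ck^{-1/2}$. By \eqref{close}, the sum in \eqref{g} changes only by a factor $1+O(\epsilon)$ when $x$ is replaced by $x'$. The conclusion now follows from \eqref{g}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{step}]
We use the functional \eqref{newL}, with parameters $(a,x)\in D_k$ and auxiliary variables $(y,s,t)$. The critical point obtained above is nondegenerate in $(y,w,u)$, and the resulting function $F$ is nondegenerate in $(s,t)$. So the full Hessian is invertible, which is (R1). Proposition \ref{LS}$(i)$ gives (R2). Condition (R3) holds because $w$ is close to $w_a$ and $u$ is close to $\sum_jU_j$ in $L^4$.

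The first part of $(i)$ follows from \eqref{g}. For the second, $\nabla_ag_k$ is the difference between the values of $\partial_a\frac12|\Xi|^2$ at $(a,y,w)$ and at $(a,y_a,w_a)$. It is thus bounded by $C(|y-y_a|+|w-w_a|_1)=O^*(\tau^2)$, whereas $|g_k|\ge ck\tau^2$.

Since $\delta^4<|K|$, a cubic lattice provides configurations $x^0\in X_k$ with $\rho_{x^0}\rightharpoonup1_K/|K|$. By \eqref{Lminus}, $\Lambda(a,\rho_{x^0})\ge\frac52\Lambda_-$ for all $a$ and large $k$. This proves $(ii)$.

Finally, let $a\in\inter A$ and $(a,x)\in\partial D_k$. If $\Lambda(a,\rho_x)\le2\Lambda_-$, then $x'=x^0$ satisfies $(iii)$, by \eqref{g}. Otherwise $x\in\partial X_k$, and Lemma \ref{move} applies.
\end{proof}

\section{Proofs of the theorems}\label{sec:proofs}

We say that a reduction is \emph{of maximum type} if $f$ attains its maximum over $A$ only in $\inter A$. Proposition \ref{step} preserves this property for large $k$. Indeed, if $(a,x)$ maximizes $f+g_k$, then $f(a)\ge\max f-e^{-ck}$ by $(i)$ and $(ii)$. So $a\in\inter A$, and then $(iii)$ excludes $(a,x)\in\partial D_k$.

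\begin{proof}[Proof of Theorem \ref{many}]
The trivial reduction of $J_0$ is of maximum type. Since $V_a\ge\kappa_{n+1}>\gamma_1$, we always have $\gamma(-V_a)<0$. Applying Proposition \ref{step} $\ell-1$ times, we obtain a reduction of $J_{\ell-1}$ of maximum type, with reduced function $f$. One more application and Lemma \ref{natural} give, for every large $k$, a solution with nonzero components and energy $\max f+\frac{8\pi^2}{3\mu_\ell}k+o(1)$.
\end{proof}

When $\kappa_1<\gamma_1$ we start from the ground states of the first equation. They may be degenerate, and they minimize the reduced function instead of maximizing it.

\begin{lemma}\label{ground}
Let $0<\kappa_1<\gamma_1$, and let $\cG$ be the set of positive ground states of $J_1$. Then $J_1$ has a reduction such that $f$ is real analytic, its set $Z$ of minimum points lies in $\inter A$, and $\{w_a:a\in Z\}=\cG$. The set $A$ may be taken to be an arbitrarily small compact neighborhood of $Z$.
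\end{lemma}

\begin{proof}
Let $B(w):=\io(|\nabla w|^2-\kappa_1w^2)$ and $S_1:=\inf_{w\neq0}B(w)/|w|_4^2$. By \cite{bn}, the infimum is attained and lies below the Sobolev constant. Hence $\cG$ is nonempty, compact in $H$, and bounded in $L^\infty$. Let $T_0w:=(\io w\varphi_l)_{l\le M_0}$. For large $M_0$, the ratio $B(\psi)/|\psi|_2^2$ is as large as we please on $\ker T_0$. In particular $J_1''(w)$ is positive definite on $\ker T_0$ for each $w\in\cG$. For $a\in\r^{M_0-1}$ and $y>0$ set
\[
\Xi(a,y,w):=y\,(1,a)-T_0w .
\]
Then (R2) holds. Each $w\in\cG$ determines a unique pair $(a,y)$ with $\Xi=0$. Let $Z$ be the set of the resulting points $a$.

We claim that $a$ determines $w$. Suppose that $w,w'\in\cG$ and $\psi:=w'-cw\in\ker T_0$ for some $c>0$. The functions $u_r:=cw+r\psi$, $0\le r\le1$, are positive combinations of $w$ and $w'$. So $|u_r|_\infty\le C|u_r|_4$, with $C$ depending only on $\cG$, and
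\[
\frac{d^2}{dr^2}\big(B(u_r)-S_1|u_r|_4^2\big)\ge2B(\psi)-6S_1C^2|\psi|_2^2 .
\]
For large $M_0$ the right side is positive unless $\psi=0$. The function being differentiated is nonnegative and vanishes at $r=0$ and $r=1$. Thus $\psi=0$, and the equation gives $w'=w$.

Next we check (R1) at $w\in\cG$. Eliminating $y$ from the Hessian leaves the quadratic form
\[
Q(\psi):=J_1''(w)[\psi,\psi]+\dist(T_0\psi,\r T_0w)^2 .
\]
We have $Q(w)<0$. The $Q$-orthogonal complement of $w$ is the tangent space to the Nehari manifold, on which $J_1''(w)\ge0$. If $Q(\psi)=0$ for $\psi$ in this space, then both terms of $Q$ vanish. So $\psi-cw\in\ker T_0$ for some $c\in\r$, and
\[
J_1''(w)[\psi-cw,\psi-cw]=c^2J_1''(w)[w,w]\le0 .
\]
This forces $\psi=cw$, and hence $\psi=0$. Thus $Q$ is nondegenerate, and by the Fredholm alternative the Hessian is invertible.

The analytic implicit function theorem extends $(y_a,w_a)$ to a neighborhood of $Z$. By homogeneity,
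\[
f(a)=\frac1{4\mu_1}\left(\frac{B(w_a)+\dist(T_0w_a,\r(1,a))^2}{|w_a|_4^2}\right)^2\ge\frac{S_1^2}{4\mu_1},
\]
with equality exactly when $a\in Z$.
\end{proof}

We shall use two classical facts about a compact set $Z\neq\emptyset$ of dimension $q$ that is the zero set of a real analytic function. First, $Z$ has a subset $Z'$, which is empty or of the same kind and of smaller dimension, such that $Z\smallsetminus Z'$ is a $q$-manifold \cite{wb}. Second, there is a class in $H_q(Z;\z_2)$ whose image in $H_q(Z,Z\smallsetminus\{a\};\z_2)$ is nonzero for every $a\in Z\smallsetminus Z'$ \cite{bh}.

\begin{lemma}\label{top}
For such a set $Z$ and a sphere $\mathbb S$, every map of $Z\times\mathbb S$ into itself that is homotopic to the identity is surjective.
\end{lemma}

\begin{proof}
A nonempty open subset of $Z$ either meets $Z\smallsetminus Z'$ or is contained in $Z'$. By induction on the dimension, it contains a point at which some class in $H_*(Z;\z_2)$ has nonzero local image. Taking products with the fundamental class of $\mathbb S$, we find that such points are dense in $Z\times\mathbb S$. A map homotopic to the identity cannot omit such a point, since the class would then come from the complement of that point. The image is compact, so the map is onto.
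\end{proof}

\begin{proposition}\label{mintype}
In the situation of Proposition \ref{step}, assume that $f$ is real analytic in $\inter A$ and that its set $Z$ of minimum points lies in $\inter A$. Then, for large $k$, the function $f+g_k$ has a critical point in $\inter D_k$ with value $\min f+o(1)$.
\end{proposition}

\begin{proof}
We may assume that $\min f=0$. By \L ojasiewicz's theorem \cite{lo}, there is $\alpha\in(0,1)$ such that $|\nabla f|\ge cf^\alpha$ near $Z$. Moreover, the negative gradient flow of $f$ defines a continuous retraction $\pi$ of a small sublevel set onto $Z$, and the trajectory from $a$ to $\pi(a)$ has length at most $Cf(a)^{1-\alpha}$.

Write $g:=g_k$ and set
\[
\beta(a):=\min_x|g(a,x)|,\qquad\beta_*:=\min_Z\beta\in(0,e^{-ck}],\qquad N:=\{a\in A:f(a)<\beta_*\}.
\]
By Proposition \ref{step}$(iii)$, for $a\in\inter A$ the minimum defining $\beta(a)$ is attained in $\inter D_k$. Hence $\beta$ is continuous there, and by $(i)$ the function $\log\beta$ is $k^C$-Lipschitz along paths. The trajectories starting in $N$ are exponentially short, so $\beta\ge(1-k^{-2})\beta_*$ in $N$. Using $(iii)$ again, we get
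\begin{equation}\label{margin}
|g(a,x)|\ge(1+4/k)\beta_*\qquad\text{if }a\in N\text{ and }(a,x)\in\partial D_k .
\end{equation}

Choose a smooth function $\varphi$ with $0\le\varphi'\le1$ that is the identity on $[-(1+2/k)\beta_*,\infty)$ and is constant on $(-\infty,-(1+3/k)\beta_*]$. Let $\mathbb S:=\r^{4k}\cup\{\infty\}$. By \eqref{margin}, $\varphi(g)$ extends by this constant to a smooth function $\tilde g$ on $N\times\mathbb S$. It satisfies
\[
\tilde g\ge-(1+3/k)\beta_*,\qquad|\nabla_a\tilde g|\le2k^C\beta_*,\qquad\max_{Z\times\mathbb S}\tilde g=-\beta_* .
\]
Let $\Phi:=f+\tilde g$. On $\{\Phi\le-\beta_*\}$ we have $f\le3\beta_*/k$, so this set is compact in $N\times\mathbb S$. It contains $Z\times\mathbb S$.

Suppose that $\Phi$ has no critical value in $[-(1+1/k)\beta_*,-\beta_*]$. Then its gradient flow deforms $Z\times\mathbb S$, within $N\times\mathbb S$, into the set where $\tilde g\le\Phi\le-(1+1/k)\beta_*$. Now apply $\pi\times\mathrm{id}$. This changes $\tilde g$ by at most $Ck^C\beta_*^{2-\alpha}\le\beta_*/(2k)$. We obtain a map of $Z\times\mathbb S$ into itself that is homotopic to the identity and omits the maximum points of $\tilde g$. This contradicts Lemma \ref{top}.

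Hence $\Phi$ has a critical point with value in that interval. If $\tilde g\le-(1+2/k)\beta_*$ there, then $f\ge\beta_*/k$, and so
\[
|\nabla f|\ge c(\beta_*/k)^\alpha>2k^C\beta_*\ge|\nabla_a\tilde g|,
\]
which is impossible. Therefore the point lies in $\inter D_k$, and $\tilde g=g$ near it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $\kappa_1,\kappa_2>\gamma_1$, we number the equations so that $2\lambda/\mu_2\notin\Sigma$ and apply Theorem \ref{many}. This also proves the last assertion.

In the remaining cases of $(i)$, we can number the equations so that $\kappa_2\ge\gamma_1$ and $\kappa_1\ne\gamma_1$. If $\kappa_1>\gamma_1$, Proposition \ref{step} with $n=0$ gives a reduction of $J_1$ of maximum type. If $\kappa_1<\gamma_1$, we take the reduction of Lemma \ref{ground}. In both cases $V_a=\kappa_2+2\lambda w_a^2$ with $w_a\ne0$, and testing with $\varphi_1$ gives $\gamma(-V_a)<0$.

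In case $(ii)$ we number the equations so that $\kappa_1\le\kappa_2$, and we use Lemma \ref{ground}. For $w\in\cG$,
\[
\io\big(|\nabla w|^2-(\kappa_2+2\lambda w^2)w^2\big)=(\kappa_1-\kappa_2)|w|_2^2+(\mu_1-2\lambda)|w|_4^4<0 .
\]
So $\gamma(-V_a)<0$ on $Z$, and hence on $A$ if $A$ is small.

Thus Proposition \ref{step} applies with $n=1$ in every case. For each large $k$, the function $f+g_k$ has an interior critical point, obtained either by maximization or from Proposition \ref{mintype}. By Lemma \ref{natural} and (R3), it yields a fully nontrivial solution of \eqref{syst}. Its energy is $c_*+\frac{8\pi^2}{3\mu_2}k+o(1)$, where $c_*$ is $\max f$ or $\min f$.
\end{proof}

\section{Synchronized solutions}\label{sec:sync}

The condition involving $\Sigma$ ensures that a bubble in one component is nondegenerate in the direction of the other. When $\kappa_1=\kappa_2$, most exceptional couplings can be recovered from solutions with proportional components, as in \cite[Section 5]{cs}.

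\begin{corollary}
Let $\kappa_1=\kappa_2>\gamma_1$ and $\mu_1\le\mu_2$. Then \eqref{syst} has infinitely many fully nontrivial solutions for every $\lambda>0$, except possibly when $2\lambda=\mu_2$ and $\mu_2/\mu_1\in\Sigma\smallsetminus\{1\}$.
\end{corollary}

\begin{proof}
If $2\lambda<\mu_2$, or if $2\lambda=\mu_2$ and $\mu_2/\mu_1\notin\Sigma$, then Theorem \ref{main} applies. If $2\lambda>\mu_2$, or if $2\lambda=\mu_1=\mu_2$, there are $s,t>0$ with
\[
\mu_1s^2+2\lambda t^2=2\lambda s^2+\mu_2t^2=1 .
\]
Then $(sw,tw)$ solves \eqref{syst} whenever $w\in H$ solves $-\Delta w-\kappa_1w=w^3$. Theorem \ref{many} with $\ell=1$ provides infinitely many such $w$.
\end{proof}

\end{document}
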